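\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
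\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}}

\begin{document}

\title[Multiplicity of the zero eigenvalue]{Multiplicity of the zero eigenvalue of the conformal Laplacian and the GJMS operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every GJMS operator, a $k$-dimensional kernel is a condition of codimension $k(k+1)/2$ on the metric; constants are disregarded in the critical case. In particular, the kernel is generically trivial. When the order is at most the dimension, we also show that every $k$ occurs stably on every closed manifold, and that zero is generically simple among the metrics for which it is an eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Gover, Hassannezhad, Jakobson and Levitin \cite{GHJL} proved that the conformal Laplacian of a generic metric on a closed manifold is invertible. They asked whether zero is generically a \emph{simple} eigenvalue among the remaining metrics. The conformal Laplacian is the first of the conformally covariant operators
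\[
P_g=(-\Delta_g)^N+\text{lower order terms}
\]
of Graham, Jenne, Mason and Sparling \cite{GJMS}; the second is the Paneitz operator. In dimension $n$ these exist for all $N\ge1$ if $n$ is odd, and for $2N\le n$ if $n$ is even. In the \emph{critical} case $2N=n$ the constants lie in the kernel. Canzani, Gover, Jakobson and Ponge conjectured that generically nothing else does, and Chen, Kao and Lien \cite{CKL} recently proved this. Here we treat all the GJMS operators, and we determine how often each dimension of the kernel occurs.

Let $M$ be a closed connected manifold of dimension $n\ge3$, let $\cM$ be its space of smooth metrics with the $C^\infty$ topology, and fix any $N$ for which $P_g$ exists. Put
\[
\cN_g=\ker P_g\quad(2N\ne n),\qquad \cN_g=\ker P_g/\R\quad(2N=n).
\]
We call $m(g)=\dim\cN_g$ the \emph{nullity} of $g$. Our main result is the following.

\begin{theorem}\label{thm:main}
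Let $X$ be a closed manifold of dimension $d\ge0$. For an open and dense set of smooth families of metrics $(g_\zeta)_{\zeta\in X}$, and every $k$, the set $\{\zeta:m(g_\zeta)=k\}$ is a submanifold of $X$ of codimension $k(k+1)/2$. It is empty if $k(k+1)/2>d$. Any family can be moved into this open set by an arbitrarily small perturbation supported in a prescribed open subset of $M$.

In particular, taking $d=0$, we have $\cN_g=0$ for an open and dense set of metrics.
\end{theorem}

The case $d=0$, $N=1$ contains the main theorem of \cite{GHJL}, and the case $d=0$, $2N=n$ contains the scalar case of \cite{CKL}. To our knowledge the theorem is new for the other operators already when $d=0$, and the codimension formula is new even for the conformal Laplacian. Since the nullity is invariant under conformal changes and diffeomorphisms, the last assertion descends to the Teichm\"uller space of conformal structures used in \cite{GHJL}.

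The next result, with $N=1$, answers the question of \cite{GHJL}.

\begin{theorem}\label{thm:simple}
Let $2N\le n$. The metrics with $m(g)=1$ form an open and dense subset of $\{g\in\cM:m(g)\ge1\}$.
\end{theorem}

In the same range Theorem \ref{thm:main} is sharp on every manifold.

\begin{theorem}\label{thm:sharp}
Let $2N\le n$ and $k\ge1$. There is a family of metrics on $M$ with $k(k+1)/2$ parameters such that every nearby family contains a metric of nullity exactly $k$. There is also a metric on $M$ for which $P_g$ has at least $k$ negative eigenvalues.
\end{theorem}

The assertion about negative eigenvalues was proved for $N=1$ in \cite{CGJP1,CGJP2}, using work of Lohkamp. The higher order case was raised in \cite[\S3]{CGJP2}.

\begin{remark}
We do not prove Theorems \ref{thm:simple} and \ref{thm:sharp} for $n$ odd and $2N>n$. Their proofs use the signs in Lemma \ref{lem:second}, which can fail in that range. Theorem \ref{thm:main} has no such restriction.
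\end{remark}

The number $k(k+1)/2$ is the one predicted by Arnold's transversality hypothesis \cite{Arn,CdV}. For multiple eigenvalues of the Laplace--Beltrami operator, Greilhuber and Kepplinger \cite{GK} showed that this hypothesis fails only on a set of infinite codimension, and we follow their plan. Their conformal perturbations are not available here, since they do not change the nullity. The proof in \cite{GHJL} uses the first variation of the eigenvalue, and the proof in \cite{CKL} uses the principal symbol of the second variation. Our new ingredient is that the \emph{third} variation never vanishes (Proposition \ref{prop:cubic}). We detect it from a pole of its symbol at complex frequencies, which involves only the linearization of $P_g$ at the Euclidean metric.

Sections \ref{sec:gjms} and \ref{sec:families} contain preliminaries. The three theorems are proved in Sections \ref{sec:null}, \ref{sec:simple} and \ref{sec:large}.

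\section{The GJMS operators}\label{sec:gjms}

Write $\nu=n/2$, $w=\nu-N$ and $(z)_k=z(z+1)\cdots(z+k-1)$, and set
\[
a_k=\frac1{4^kk!\,(1-\nu)_k},\qquad b_k=\frac1{4^kk!\,(1-N)_k},\qquad 0\le k<N.
\]
The density-valued operator $L_gu=P_gu\,dV_g$ is natural and symmetric, and it satisfies $L_{e^{2\omega}g}=e^{w\omega}L_ge^{w\omega}$ \cite{GJMS,GZ}. Put $\cE_g(u,\tilde u)=\int\tilde u\,L_gu$. Removing the top order part repeatedly, we can write in local coordinates
\begin{equation}\label{eq:normal}
\cE_g(u,\tilde u)=\sum_{j=0}^N\int C_j(\partial^ju,\partial^j\tilde u)\,dx,
\end{equation}
with $C_j$ totally symmetric. Its entries are polynomials in the derivatives of $g$, with coefficients smooth in $g$, and each monomial contains $2N-2j$ derivatives. In the critical case $C_0=L_g1=0$.

We recall the construction of $P_g$ from the formal Poincar\'e metric $r^{-2}(dr^2+g_r)$; see \cite{FG,Gr}. Here $g_r$ is an even power series in $r$ that equals $g$ at $r=0$. Let a prime denote $\partial_r$, and put $H=\frac12g_r^{-1}g_r'$ and $v=\log\sqrt{\det g_r}$. To all the orders used below, $g_r$ is determined by the Einstein equations
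\begin{equation}\label{eq:einstein}
H'+\frac{1-n}rH-\frac{v'}rI+v'H=g_r^{-1}\Ric(g_r),\qquad v''-\frac{v'}r+\tr H^2=0.
\end{equation}
Conjugating the Laplacian of this metric by $r^w$ leads to the operator
\[
\cL U=U''+\frac{1-2N}rU'+v'\Big(U'+\frac wrU\Big)+\Delta_{g_r}U.
\]
By \cite[\S4]{GZ}, each function $u$ has a unique \emph{extension} $U=\sum_{j<N}u_jr^{2j}$ with $u_0=u$ and $\cL U=O(r^{2N-2})$, and then
\begin{equation}\label{eq:obstruction}
\cL U=-b_{N-1}r^{2N-2}P_gu+O(r^{2N}).
\end{equation}
For the Euclidean metric $\delta$, the extension of $e^{i\eta\cdot x}$ is $\sum_j b_j|\eta|^{2j}r^{2j}e^{i\eta\cdot x}$.

Let $[r^k]$ denote the coefficient of $r^k$, and define
\begin{equation}\label{eq:action}
\cA_g(U,\tilde U)=b_{N-1}^{-1}[r^{2N-2}]\int\Big(U'\tilde U'+g_r^{-1}(dU,d\tilde U)-\frac{wv'}rU\tilde U\Big)e^v\,dx.
\end{equation}
Since a derivative has no residue, this equals $-b_{N-1}^{-1}[r^{2N-2}]\int\tilde U\,\cL U\,e^vdx$. Hence
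\begin{equation}\label{eq:stationary}
\cA_g(U,\tilde U)=\cE_g(u,\tilde U|_{r=0})
\end{equation}
whenever $U$ is the extension of $u$ and $\tilde U$ is an even polynomial in $r$.

\begin{lemma}\label{lem:ucp}
If $P_gu=0$ and $u$ vanishes on a nonempty open set, then $u=0$.
\end{lemma}

A stronger property, for sets of positive measure, is assumed in \cite{HPP}. We need only the weak form.

\pf{Lemma \ref{lem:ucp}}
The $u_j$ are supported in $\supp u$. With $u_N=0$, equation \eqref{eq:obstruction} gives
\[
|\Delta_gu_j|\le C\Big(|u_j|+|u_{j+1}|+\sum_{i<j}\sum_{|\gamma|\le2}|\partial^\gamma u_i|\Big),\qquad 0\le j<N.
\]
Suppose $u\neq0$, and touch $\supp u$ from outside by a small ball. We obtain $x_0\in\supp u$ and a function $\phi$ with $\phi(x_0)=0$, $d\phi(x_0)\ne0$, and $\phi<0$ on $\supp u\setminus\{x_0\}$ near $x_0$. After replacing $\phi$ by $e^{\beta\phi}-1$ with $\beta$ large, the Carleman estimate
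\[
\sum_{|\gamma|\le2}\tau^{3/2-|\gamma|}\|e^{\tau\phi}\partial^\gamma f\|_{L^2}\le C\|e^{\tau\phi}\Delta_gf\|_{L^2}
\]
holds for large $\tau$ and smooth $f$ supported near $x_0$ \cite[Chapter VIII]{Hor}. Take a cutoff $\chi$ equal to $1$ near $x_0$, and put $M_j=\tau^{-j}\|e^{\tau\phi}\Delta_g(\chi u_j)\|_{L^2}$. The two displayed inequalities give
\[
M_j\le C\tau^{-1/2}\sum_iM_i+Ce^{-c\tau}
\]
for some $c>0$. Thus $\|e^{\tau\phi}\chi u\|_{L^2}=O(e^{-c\tau})$, so $u=0$ near $x_0$. This is a contradiction.
\qed

\medskip
Let $\sigma$ be a constant symmetric tensor, and put $\eta'=\eta+\xi$. The derivative of $L_g$ at $\delta$ in the direction $\sigma e^{i\xi\cdot x}$ sends $e^{i\eta\cdot x}$ to $V(\eta)e^{i\eta'\cdot x}$. Here $V$ is linear in $\sigma$ and is a homogeneous polynomial of degree $2N$ in $(\eta,\xi)$. For complex vectors, $|\eta|^2$ will always mean $\eta\cdot\eta$.

\begin{lemma}\label{lem:first}
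\begin{enumerate}
\item[(i)] If $\sigma=\delta$, then $V=\frac w2(|\eta|^{2N}+|\eta'|^{2N})$.
\item[(ii)] If $\sigma=\xi\otimes y+y\otimes\xi$, then $V=(y\cdot\eta')|\eta|^{2N}-(y\cdot\eta)|\eta'|^{2N}$.
\item[(iii)] If $\sigma$ is transverse traceless, that is $\sigma\xi=0$ and $\tr\sigma=0$, then
\[
V=-b_{N-1}^{-1}\,\sigma(\eta,\eta)\sum_{i+j+k=N-1}b_ib_ja_k|\eta|^{2i}|\eta'|^{2j}|\xi|^{2k}.
\]
\end{enumerate}
\end{lemma}

\pf{Lemma \ref{lem:first}}
Part (i) is conformal covariance. Part (ii) is naturality, $\dot Lu=\operatorname{div}(Y\,Lu)-L(Yu)$, for the vector field $Y=-iye^{i\xi\cdot x}$. In case (iii), linearizing \eqref{eq:einstein} gives $\dot v=0$ and
\begin{equation}\label{eq:linear}
\dot g_r=\sum_ka_k|\xi|^{2k}r^{2k}\,\sigma e^{i\xi\cdot x}.
\end{equation}
By \eqref{eq:stationary}, $\dot\cE$ is $\dot\cA$ evaluated on the Euclidean extensions. Insert these and \eqref{eq:linear} into \eqref{eq:action}, and use $\sigma(\eta,\eta')=\sigma(\eta,\eta)$.
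\qed

\section{Families of metrics}\label{sec:families}

We regard $\cE_g$ as a Fredholm form on $H^N(M)$, or on $H^N(M)/\R$ in the critical case. Its null space is $\cN_g$, and it depends smoothly on $g$ in the $C^{2N}$ norm.

We use the Lyapunov--Schmidt reduction. Fix $g_0$, put $E=\cN_{g_0}$, and choose a complement $E'$ defined by finitely many smooth densities. For $g$ in a neighbourhood $\cO$ of $g_0$, the form $\cE_g$ is nondegenerate on $E'$. So for $\psi\in E$ there is a unique $\psi_g\in\psi+E'$ that is $\cE_g$-orthogonal to $E'$. Define
\[
\Phi:\cO\to\Sym^2E^*,\qquad \Phi(g)(\psi,\tilde\psi)=\cE_g(\psi_g,\tilde\psi_g).
\]
The map $\psi\mapsto\psi_g$ identifies $\ker\Phi(g)$ with $\cN_g$. Under this identification, the restriction of $D\Phi(g)h$ to $\ker\Phi(g)$ is
\[
Q_g(h):=\frac d{dt}\Big|_{t=0}\cE_{g+th}\big|_{\cN_g}\in\Sym^2\cN_g^*.
\]
If $\Phi(g)=0$, then $\cN_g$ is also complementary to $E'$, and $\Phi$ is a reduction based at $g$ as well. Statements about $g_0$ therefore apply at every zero of $\Phi$.

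\begin{definition}
A family $(g_\zeta)$ is \emph{transversal at $\zeta$} if the map $\dot\zeta\mapsto Q_{g_\zeta}(\dot g)$, from the tangent space of the parameter space to $\Sym^2\cN^*_{g_\zeta}$, is onto. It is \emph{transversal} if this holds at every $\zeta$.
\end{definition}

The forms of nullity $k$ make up a submanifold of $\Sym^2E^*$ of codimension $k(k+1)/2$. Its tangent space consists of the forms that vanish on the kernel. Thus, in a transversal family, nullity $k$ occurs along a submanifold of this codimension. Transversality at $\zeta$ says that the reduction based at $g_\zeta$ is a submersion there. It follows that transversality is an open condition on compact families. So the meaning of Theorem \ref{thm:main} is the following.

\begin{theorem}\label{thm:transversal}
Let $\Omega\subset M$ be a coordinate ball. Every family over a closed manifold $X$ becomes transversal after an arbitrarily small perturbation supported in $\overline\Omega$.
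\end{theorem}

The map $Q_g$ need not be onto. For example, it vanishes on a flat torus when $2N\ne n$. We therefore need the higher derivatives of $\Phi$.

Let $G$ be the inverse of $\cE_{g_0}$ on $E'$. It is a classical pseudodifferential parametrix of $L_{g_0}$. Given tensors $h_1,\dots,h_q$, let $L_I$ be the mixed derivative of $L_g$ at $g_0$ in the directions $h_j$, $j\in I$. The Neumann series for $\psi_g$ gives
\begin{equation}\label{eq:T}
\begin{gathered}
D^q\Phi(g_0)(h_1,\dots,h_q)(\psi,\tilde\psi)=\int\tilde\psi\,\cT\psi,\\
\cT=\sum(-1)^{s-1}L_{I_s}G\cdots L_{I_2}GL_{I_1},
\end{gathered}
\end{equation}
where the sum is over the ordered partitions $(I_1,\dots,I_s)$ of $\{1,\dots,q\}$. As a function of any one $h_j$, this is integration against a smooth tensor.

For $A=\sum A_{ij}\psi_i\otimes\psi_j\in\Sym^2E$, put
\[
F_A=\langle A,\Phi\rangle,\qquad K(x,y)=\sum A_{ij}\psi_i(x)\psi_j(y).
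\]
Then $D^qF_A=\int(\cT_yK)|_{y=x}$. In the critical case we replace $K$ by
\[
K(x,y)-\tfrac12K(x,x)-\tfrac12K(y,y).
\]
This does not affect the formula, since then $\cT1=0$ and $\int\cT u=0$ for all $u$.

Now let $q\in\{2,3\}$. Fix nonzero $\xi_1,\dots,\xi_q\in\R^n$ with sum zero, and constant tensors $\sigma_1,\dots,\sigma_q$. For $x\in\Omega$, form $\cT$ for the constant metric $g_0(x)$ on $\R^n$, with $h_j=\sigma_je^{i\xi_j\cdot y}$ and with $G$ the reciprocal Fourier multiplier. Then
\[
\cT e^{i\eta\cdot y}=S_x(\eta)e^{i\eta\cdot y}.
\]
The function $S_x$ is rational, regular at $\eta=0$, and homogeneous of degree $2N$ in $(\eta,\xi_1,\dots,\xi_q)$. Let $S_x^{(l)}$ be its Taylor term of degree $l$ in $\eta$.

\begin{lemma}\label{lem:waves}
Suppose that $K(x,x+z)=p_x(z)+O(|z|^{l+1})$ for $x\in\Omega$, where $p_x$ is a homogeneous polynomial of degree $l$. Let $\chi\in C_c^\infty(\Omega)$ and $h_j=\chi\sigma_je^{i\lambda\xi_j\cdot x}$. Then, as $\lambda\to\infty$,
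\[
D^qF_A(g_0)(h_1,\dots,h_q)=\lambda^{2N-l}\Big(\int\chi^q\,S_x^{(l)}(-i\partial_z)p_x\,dx+O(\lambda^{-1})\Big).
\]
\end{lemma}

\pf{Lemma \ref{lem:waves}}
Conjugate each factor in \eqref{eq:T} by the plane waves that it receives and emits. Each $G$ is conjugated by a wave of nonzero frequency $\pm\lambda\xi_j$. By the standard expansion of a pseudodifferential operator on oscillating functions, each conjugated factor has an asymptotic expansion $\sum_j\lambda^{\mu-j}T_j$. Here $\mu=-2N$ for $G$ and $\mu=2N$ for $L_I$, and $T_j$ is a differential operator of order at most $j$. The part of $T_j$ of order exactly $j$ contains no derivatives of $g_0$ or $\chi$, so it is computed with frozen coefficients.

These properties are preserved under composition. Hence $\cT\sim\sum_j\lambda^{2N-j}T_j$, where $T_j$ has principal symbol $\chi^qS_x^{(j)}$. Apply this to $K$ and restrict to the diagonal. The terms with $j<l$ vanish, and only the principal part of $T_l$ contributes.
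\qed

\section{Nullspace of $P_g$}\label{sec:null}

Theorem \ref{thm:transversal} will be deduced from the next statement.

\begin{prop}\label{prop:cubic}
Let $0\ne A\in\Sym^2E$, and let $\vartheta_1,\dots,\vartheta_c$ be smooth symmetric tensors. There are $h_1,h_2,h_3$, compactly supported in $\Omega$ and $L^2$-orthogonal to all the $\vartheta_i$, such that $D^3F_A(g_0)(h_1,h_2,h_3)\ne0$.
\end{prop}

We first prove two lemmas on Euclidean space.

\begin{lemma}\label{lem:funk}
Let $\omega=\ba+i\bb$, where $(\ba,\bb)$ ranges over the orthonormal pairs in $\R^n$, $n\ge3$. The polynomials $(\omega\cdot\eta)^j(\bar\omega\cdot\eta)^j$ span the homogeneous polynomials of degree $2j$.
\end{lemma}

\pf{Lemma \ref{lem:funk}}
Such a polynomial is a positive multiple of the mean of $(y\cdot\eta)^{2j}$ over the unit vectors $y$ in the plane of $\ba$ and $\bb$. Suppose that $p$ is homogeneous of degree $2j$ and that $p(\partial_\eta)$ annihilates all of them. Then $p$ has mean zero on every great circle. By Funk's theorem, an even function on $S^2$ with this property vanishes \cite{Hel}. So $p$ vanishes on every three-dimensional subspace.
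\qed

\begin{lemma}\label{lem:flat}
Let $p\ne0$ be a homogeneous polynomial of degree $2j$, with $j\ge1$ in the critical case. For the Euclidean metric and $q=3$, one can choose the $\xi_i$ and $\sigma_i$ so that $S^{(2j)}(-i\partial)p\ne0$.
\end{lemma}

\pf{Lemma \ref{lem:flat}}
Let $V_I(\eta)$ be the polynomial by which $L_I$ acts on $e^{i\eta\cdot x}$. Since $L_I$ is symmetric, $V_I(\eta)=V_I(-\eta-\sum_{i\in I}\xi_i)$. Put $W_i(\eta)=V_i(\eta)/|\eta+\xi_i|^{2N}$. Then \eqref{eq:T} becomes
\begin{equation}\label{eq:S}
\begin{split}
S(\eta)=V_{123}(\eta)&-\sum_i\big(W_i(\eta)V_{kl}(-\eta)+W_i(-\eta)V_{kl}(\eta)\big)\\
&+\sum_{i\ne k}W_i(\eta)\,V_l(\eta+\xi_i)\,W_k(-\eta),
\end{split}
\end{equation}
where $\{i,k,l\}=\{1,2,3\}$. For an orthonormal triple $\ba,\bb,\bc$ and real $t$, take
\[
\xi_1=\ba+t\bb,\qquad\xi_2=\ba-t\bb,\qquad\xi_3=-2\ba,
\]
and let all three $\sigma_i$ equal $\sigma=\bb\otimes\bb-\bc\otimes\bc$.

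Suppose that $S^{(2j)}(-i\partial)p=0$ for all these choices. This is a rational identity in $t$, so it persists for complex $t$. We let $t\to i$. Then
\[
\epsilon:=|\xi_1|^2=|\xi_2|^2=1+t^2\to0,\qquad \xi_1\to\omega=\ba+i\bb,\qquad\xi_2\to\bar\omega.
\]

To compute $W_1$, write $\xi=\xi_1$ and decompose $\sigma=\sigma^\circ+\xi\otimes y+y\otimes\xi+\phi\,\delta$ with $\sigma^\circ$ transverse traceless. This gives
\[
\phi=-\frac{t^2}{(n-1)\epsilon},\qquad y=\frac{\sigma\xi+(\nu-1)\phi\,\xi}{\epsilon},\qquad y\cdot\xi=-\nu\phi.
\]
Put $z=2\omega\cdot\eta$. Uniformly for $\eta$ in a small complex ball, we have
\begin{gather*}
\frac{|\xi+\epsilon\eta|^2}{\epsilon}\to1+z,\qquad\epsilon\phi\to\frac1{n-1},\\
\epsilon\,y\cdot(\epsilon\eta)\to\frac{(\nu-1)z}{2(n-1)},\qquad
\sigma^\circ(\epsilon\eta,\epsilon\eta)\to-\frac{(\nu-1)z^2}{2(n-1)}.
\end{gather*}
Apply Lemma \ref{lem:first} to the three parts of $\sigma$. The terms containing $|\epsilon\eta|^2$ drop out in the limit, and $a_kb_{N-1-k}/b_{N-1}=(1-N)_k/(1-\nu)_k$. We obtain
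\[
\epsilon W_1(\epsilon\eta)\to\frac{R(z)}{2(n-1)},
\]
where
\[
R(z)=w-(\nu-1)z+(\nu-1)z^2\sum_{k=0}^{N-1}\frac{(1-N)_k}{(1-\nu)_k}(1+z)^{-k-1}.
\]
The same holds for $W_2$ with $\bar\omega$ in place of $\omega$.

The coefficient of $z^l$ in $(1+z)^{-k-1}$ is $(-1)^l(l+1)_k/k!$. By the Chu--Vandermonde identity, $R(z)=\sum_l c_lz^l$ with
\[
c_l=(-1)^l(\nu-1)\frac{(2-\nu-l)_{N-1}}{(1-\nu)_{N-1}}
\]
for $l\ge2$. The same formula gives the values $c_0=w$ and $c_1=1-\nu$. If $n$ is odd, no factor in it vanishes. If $n$ is even, the factors of $(2-\nu-l)_{N-1}$ are at most $N-\nu-l$, which is negative unless $l=0$ and $N=\nu$. In all cases, therefore, $c_j\ne0$.

The $V_I$ and $W_3$ stay bounded in the limit. So only two terms of \eqref{eq:S} contribute to the limit of $\epsilon^2S(\epsilon\eta)$, namely those containing both $W_1$ and $W_2$. Since $\sigma$ is transverse traceless for $\xi_3$, Lemma \ref{lem:first}(iii) gives
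\[
V_3(\omega)=V_3(\bar\omega)=4^{N-1}a_{N-1}/b_{N-1}\ne0.
\]
Hence, with a constant $C\ne0$ depending only on $n$ and $N$,
\[
\epsilon^2S(\epsilon\eta)\to C\big(R(2\omega\cdot\eta)R(-2\bar\omega\cdot\eta)+R(-2\omega\cdot\eta)R(2\bar\omega\cdot\eta)\big).
\]
The Taylor coefficients converge as well. It follows that $p(\partial_\eta)$ annihilates
\[
\sum_{l=0}^{2j}(-1)^lc_lc_{2j-l}(\omega\cdot\eta)^l(\bar\omega\cdot\eta)^{2j-l}
\]
for every $\omega$. Replace $\omega$ by $e^{i\theta}\omega$ and average over $\theta$. Only the term $l=j$ remains, and Lemma \ref{lem:funk} gives $p=0$. This is a contradiction.
\qed

\pf{Proposition \ref{prop:cubic}}
We first show that $K$ vanishes to finite order at some point of the diagonal over $\Omega$. Let $J_x\subset(\ker P_{g_0})^*$ be the span of the functionals $\psi\mapsto\partial^\gamma\psi(x)$. Choose $x\in\Omega$ at which $\dim J_x$ is maximal. Near $x$ these spaces form a smooth bundle whose sections are preserved by differentiation, so the bundle is constant. Its annihilator consists of solutions that vanish near $x$, and is zero by Lemma \ref{lem:ucp}.

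Thus the functionals above span $E^*$; in the critical case those with $\gamma\ne0$ do. Since $A\ne0$, some $\partial_x^\gamma\partial_y^{\gamma'}K(x,x)$ is nonzero. In the critical case we take $\gamma,\gamma'\neq0$, so the modification of $K$ does not affect this derivative.

Let $l$ be the least order of vanishing of $K$ at a point of the diagonal over $\Omega$, attained at $x_0$. The hypothesis of Lemma \ref{lem:waves} holds, with $p_{x_0}\ne0$. The symmetry of $K$ gives $p_x(-z)=p_x(z)$, so $l$ is even. In the critical case $K(x,x)=0$, so $l\ge2$.

Choose coordinates with $g_0(x_0)=\delta$, and apply Lemma \ref{lem:flat} to $p_{x_0}$. For a bump function $\chi$ concentrated near $x_0$, Lemma \ref{lem:waves} gives
\[
|D^3F_A(g_0)(h_1,h_2,h_3)|\ge C^{-1}\lambda^{2N-l}
\]
for large $\lambda$. The inner products of the $h_j$ with the $\vartheta_i$ are $O(\lambda^{-\infty})$. They can be removed by $O(\lambda^{-\infty})$ corrections from a fixed finite-dimensional subspace of tensors compactly supported in $\Omega$. The lower bound survives, because the $C^{2N}$ norms of the $h_j$ grow polynomially. Finally, take real or imaginary parts.
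\qed

\pf{Theorem \ref{thm:transversal}}
Let $\cS$ be the Fr\'echet space of symmetric tensors supported in $\overline\Omega$. Call $g$ \emph{degenerate} if $Q_g|_\cS$ is not onto. This is a closed condition.

\emph{Step 1: the degenerate metrics have infinite codimension.}
By the Lindel\"of property, countably many sets $\Phi^{-1}(0)$ cover $\cM$. The degenerate metrics in one of them form the projection of
\[
Z=\{(g,A):\ \Phi(g)=0,\ A\ne0,\ DF_A(g)|_\cS=0\}.
\]
Fix $c>\dim X+\dim\Sym^2E$. Split $Z$ into finitely many pieces according to whether $D^2F_A(g)|_\cS$ has rank $0,1,\dots,c-1$ or at least $c$. We claim that each piece lies, near each of its points, in the zero set of a smooth map $f(g,A)\in\R^c$ whose $g$-derivative is invertible on a fixed $c$-dimensional subspace $\cS_0\subset\cS$.

If the rank is at least $c$, use $c$ suitable functions $DF_A(g)h_i$.

Suppose the rank is $\rho<c$. Choose $\ell_1,\dots,\ell_\rho\in\cS$ such that the matrix $D^2F_A(\ell_i,\ell_j)$ is invertible at the given point. Let $h,\tilde h\in\cS$ lie in the null space of the Hessian there. Consider the determinant of $D^2F_A(g)$ with rows $\ell_1,\dots,\ell_\rho,h$ and columns $\ell_1,\dots,\ell_\rho,\tilde h$. It vanishes on the piece, and its $g$-derivative at the given point is a nonzero multiple of $D^3F_A(h,\tilde h,\cdot)$.

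These functionals span an infinite-dimensional space. Otherwise, together with the $D^2F_A(\ell_i,\cdot)$, they would be represented by finitely many smooth tensors, and $D^3F_A$ would vanish on the orthogonal complement of these tensors in $\cS$. This is excluded by Proposition \ref{prop:cubic}. Choosing $c$ determinants with independent derivatives proves the claim.

\emph{Step 2: a generic family has no degenerate member.}
Cover $Z$ by countably many closed sets $Z'$, bounded in $A$, each contained in a zero set as above. Consider the perturbations of the given family by elements of $C^\infty(X,\cS)$. Those that meet the projection of $Z'$ form a closed set, by compactness.

This closed set has empty interior. Indeed, for any family $(g_\zeta)$, the triples $(\zeta,A,h)$ with $h\in\cS_0$ and $(g_\zeta+h,A)\in Z'$ lie in a manifold of dimension $\dim X+\dim\Sym^2E<c$. So the corresponding $h$ form a null set in $\cS_0$. By Baire's theorem, there are arbitrarily small perturbations with no degenerate member.

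\emph{Step 3: transversality.}
Take such a family. By compactness, there is a finite-dimensional $\cS_1\subset\cS$ such that the enlarged family $g_\zeta+h$, with $h\in\cS_1$ small, is transversal. Its strata of constant nullity are submanifolds of $X\times\cS_1$. By Sard's theorem, almost every small $h$ is a regular value of all their projections to $\cS_1$. For such $h$ the family $(g_\zeta+h)_{\zeta\in X}$ is transversal. This proves Theorems \ref{thm:transversal} and \ref{thm:main}.
\qed

\section{Simplicity of the zero eigenvalue}\label{sec:simple}

From now on $2N\le n$. We set
\[
\kappa=N,\ \ \sD u=u\quad\text{if }2N<n;\qquad\qquad\kappa=N-1,\ \ \sD u=du\quad\text{if }2N=n.
\]
The lowest term of \eqref{eq:normal} is then $C_{N-\kappa}(\sD u,\sD\tilde u)$.

Let $\sigma=2^{-1/2}\operatorname{diag}(0,1,-1,0,\dots,0)$ and $f\in C_c^\infty(\R)$, and consider the metrics $\exp(tf(x_1)\sigma)$. Write $\langle F\rangle$ for the integral over $x_1$ of the coefficient of $t^2$ in $F$. Counting derivatives, we have
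\[
\langle C_{N-\kappa}\rangle=B\int(f^{(\kappa)})^2,
\]
where $B$ is a number if $2N<n$ and a symmetric tensor if $2N=n$. Part (b) below also follows from the variation formulas in \cite{CKL}, which use the same kind of model metric.

\begin{lemma}\label{lem:second}
\begin{enumerate}
\item[(a)] If $2N<n$, then $B<0$.
\item[(b)] If $2N=n$, then $B^{44}<0<B^{11}$.
\item[(c)] If $4\le2N<n$, then $\langle x_1^2C_0+C_1^{11}\rangle>0$ for some $f\in C_c^\infty(\R)$ that is the fourth derivative of a compactly supported function.
\end{enumerate}
\end{lemma}

\pf{Lemma \ref{lem:second}}
By symmetry $g_r=\operatorname{diag}(e^{2\alpha_1},\dots,e^{2\alpha_n})$. By \eqref{eq:linear},
\[
\alpha_a=\frac t2\sigma_{aa}\sum_k(-1)^ka_kf^{(2k)}r^{2k}+t^2\beta_a+O(t^3).
\]
Thus $v=t^2\upsilon+O(t^3)$ with $\upsilon=\sum_a\beta_a$. Let $\upsilon_k$ and $\beta_{a,k}$ denote the coefficients of $r^{2k}$.

The scalar curvature at $r=0$ is $-t^2(f^{(1)})^2/4$. So the trace of the first equation in \eqref{eq:einstein} gives $\upsilon_1=\gamma_1(f^{(1)})^2$, with $\gamma_1=1/(16(n-1))$. For $2\le k\le\kappa$, the second equation gives
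\[
\upsilon_k=-\sum_{\substack{i+j=k\\ i,j\ge1}}\gamma_{ij}f^{(2i)}f^{(2j)},\qquad\gamma_{ij}=\frac{ij\,|a_ia_j|}{4k(k-1)}>0,
\]
because $a_i$ has sign $(-1)^i$. Hence, for $1\le k\le\kappa$,
\[
\int\upsilon_k=(-1)^{k-1}\gamma_k\int(f^{(k)})^2,\qquad\gamma_k>0.
\]
For $a\ge2$, the $a$-th eigenvalue of the Ricci tensor of $g_r$ is $-\Delta_{g_r}\alpha_a$. Its coefficient of $t^2$ has integral zero. The first equation in \eqref{eq:einstein} therefore gives
\[
\int\beta_{a,k}=\frac1{2k-n}\int\upsilon_k\qquad(a\ge2,\ 1\le k\le\kappa).
\]

Let $u$ depend only on variables $x_a$ with $\sigma_{aa}=0$, and let $U_t$ be its extension. Then $\dot\cL U_0=0$, so $U_t-U_0=O(t^2)$. By \eqref{eq:stationary},
\[
\cE(u,u)=\cA(U_0,U_0)-\cA(U_t-U_0,U_t-U_0)=\cA(U_0,U_0)+O(t^4).
\]
We use this per unit volume in $x_2,\dots,x_n$, with $u$ cut off in $x_1$ away from $\supp f$. Recall that $b_{N-1}$ has sign $(-1)^{N-1}$.

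Taking $u=1$ gives $\langle C_0\rangle=-2Nw\,b_{N-1}^{-1}\int\upsilon_N$, which proves (a).

In the critical case, take $u=e^{i\eta x_4}$, pair it with its conjugate, and extract the coefficient of $\eta^2$. This gives
\[
\langle C_1^{44}\rangle=b_{N-1}^{-1}\int(\upsilon_{N-1}-2\beta_{4,N-1})=2b_{N-1}^{-1}\int\upsilon_{N-1}<0.
\]

For $N\ge2$ take $u=x_1$, and use $\upsilon-2\beta_1=2\sum_{a\ge2}\beta_a-\upsilon$. With $\Lambda=1+\frac{2(n-1)}{n+2-2N}$ we get
\begin{equation}\label{eq:hardy}
\begin{split}
|b_{N-1}|\,\langle x_1^2C_0+C_1^{11}\rangle={}&\Lambda\gamma_{N-1}\int(f^{(N-1)})^2\\
&-2Nw\sum_{i+j=N}\gamma_{ij}(-1)^N\int x_1^2f^{(2i)}f^{(2j)}.
\end{split}
\end{equation}
The last term is absent in the critical case, and (b) follows.

For (c), take $\hat f(\xi)=|\xi|^{1/2-N}\chi(\epsilon\log|\xi|)$ with $0\ne\chi\in C_c^\infty(\R)$. Such an $f$ is a limit, in the Schwartz topology, of functions allowed in (c). By Plancherel's theorem, as $\epsilon\to0$ the right side of \eqref{eq:hardy}, divided by $\int(f^{(N-1)})^2$, tends to
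\[
\Lambda\gamma_{N-1}+2Nw\sum_{i+j=N}\gamma_{ij}\Big((i-j)^2-\frac14\Big).
\]
This is positive for odd $N$. For $N=2k\ge4$ it is positive because
\[
\frac{\gamma_{k+1,k-1}}{\gamma_{kk}}=\frac{(k-1)(\nu-k)}{k(\nu-k-1)}\ge\frac12.
\]
For $N=2$ it equals $\frac{3n-4}{16(n-1)(n-2)}-\frac{n-4}{64(n-2)^2}>0$.
\qed

\medskip
The first variation of $C_{N-\kappa}$ at $\delta$ is a total derivative. So $B$ is also the mean value of the coefficient of $t^2$ in $C_{N-\kappa}$ for the periodic metrics $\delta+t\sqrt2\,\sigma\cos x_1$. Rotating the wave rotates $B$, and multiplying its frequency by $s$ multiplies $B$ by $s^{2\kappa}$.

Let $\cC$ be the convex cone generated by the $O(n)$-orbit of $B$. If $2N<n$, it is the negative half-line. If $2N=n$, its span contains all traceless tensors, since these form an irreducible representation and $B$ is indefinite. If moreover $\tr B\ne0$, averaging shows that $\cC$ contains a definite tensor. If $\tr B=0$, the orbit has barycentre zero, so $\cC$ is the whole space of traceless tensors.

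\pf{Theorem \ref{thm:simple}}
Openness follows from the upper semicontinuity of $m$. For density, let $m=m(g_0)\ge2$, and let $\cO$ be a small convex neighbourhood of $g_0$. By Theorem \ref{thm:main}, $\Phi$ is nondegenerate on a dense subset of $\cO$.

It suffices to find two nondegenerate values of $\Phi$ with different signatures. Indeed, join the two metrics by a loop in $\cO$, and perturb the loop by Theorem \ref{thm:main} with $d=1$. Somewhere on the new loop $\Phi$ is degenerate, and there the nullity is exactly one.

Suppose instead that all nondegenerate values have the same signature $(m_+,m_-)$. Then every value of $\Phi$ has at most $m_+$ positive and at most $m_-$ negative directions. The same holds on the closure $\Gamma$ of the cone
\[
\{D^2\Phi(g_0)(h,h):D\Phi(g_0)h=0\}.
\]
We claim that $\Gamma$ contains every finite sum
\begin{equation}\label{eq:points}
(\psi,\tilde\psi)\mapsto\sum_\alpha B_\alpha\big(\sD\psi(x_\alpha),\sD\tilde\psi(x_\alpha)\big),\qquad x_\alpha\in M,\quad B_\alpha\in\cC,
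\end{equation}
where $B_\alpha$ is read in an orthonormal frame.

To see this, choose coordinates with $g_0=\delta$ at a given point, and take $h=\lambda^{-\kappa}\sqrt2\,\chi\sigma\cos(\lambda x_1)$. Then $D\Phi(g_0)h=O(\lambda^{-\infty})$, so a negligible correction makes it zero. By Lemma \ref{lem:waves} with $q=2$ and $l=2(N-\kappa)$,
\[
\tfrac12D^2\Phi(g_0)(h,h)\to\int\chi^2B_x(\sD\psi,\sD\tilde\psi)\,dx,
\]
with $B_x$ continuous in $x$. At the given point $B_x=B$, because the terms of $S_x$ involving $G$ are $O(|\eta|^4)$ there, by Lemma \ref{lem:first}(iii). Now concentrate $\chi$. For waves with disjoint supports the cross terms are $O(\lambda^{-\infty})$, since the kernel of $G$ is smooth off the diagonal. This proves the claim.

\emph{The critical case.} If $\tr B\ne0$, then \eqref{eq:points} includes a definite form. Since $B$ is indefinite, it also includes a form that takes a value of the opposite sign. This is a contradiction.

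If $\tr B=0$, choose points $x_\alpha$ such that the spaces
\[
E_\alpha=\{\psi\in E:d\psi(x_1)=\dots=d\psi(x_\alpha)=0\}
\]
decrease strictly from $E_0=E$ to $0$. The quotient $E_{\alpha-1}/E_\alpha$ embeds in $T^*_{x_\alpha}M$; let $d_\alpha$ be its dimension. There is a traceless $B_\alpha$ that is positive on a subspace of this quotient of dimension $\min(d_\alpha,n-1)>d_\alpha/2$. With rapidly decreasing positive weights, \eqref{eq:points} is then positive on a subspace of dimension greater than $m/2$. Its negative also lies in $\Gamma$. So $m_+>m/2$ and $m_->m/2$, again a contradiction.

\emph{The case $2N<n$.} Now \eqref{eq:points} includes a negative definite form. Hence $\Phi\le0$ on $\cO$, which forces $D\Phi(g_0)=0$ and $D^2\Phi(g_0)(h,h)\le0$ for all $h$.

By Lemma \ref{lem:ucp}, the ratio of two independent elements of $E$ is not locally constant. So some $\psi\in E$ has a regular zero. After rescaling $\psi$, we can choose coordinates centred there with $\psi=x_1$ and $g_0(0)=\delta$.

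If $N=1$, we use the formula of \cite[\S4]{GHJL}. For traceless $h$, and with $c_n=\frac{n-2}{4(n-1)}$, it reads
\[
Q_{g_0}(h)(\psi,\psi)=\int\big\langle h,\ c_n(\nabla^2\psi^2-\psi^2\Ric)-d\psi\otimes d\psi\big\rangle\,dV_{g_0}.
\]
At the origin the tensor paired with $h$ is $(2c_n-1)\,dx_1\otimes dx_1$, which is not pure trace. This contradicts $D\Phi(g_0)=0$.

Let $N\ge2$. Put $I(g)=\int(x_1^2C_0+C_1^{11})\,dx$, considered only through its variations under compactly supported perturbations of $\delta$. Its first variation vanishes, by integration by parts. Let $f=F^{(4)}$ be as in Lemma \ref{lem:second}(c), and let $\Pi$ be the Euclidean projection onto transverse traceless tensors. Then $\Delta^2\Pi$ is a differential operator. For a bump function $\chi$ of $x'=(x_2,\dots,x_n)$, the tensor
\[
h=\Delta^2\Pi\big(F(x_1)\chi(sx')\sigma\big)=f(x_1)\chi(sx')\sigma+O(s)
\]
is compactly supported and transverse traceless. For small $s$, Lemma \ref{lem:second}(c) gives $D^2I(\delta)(h,h)>0$. Fix such an $h$, and put $h_\epsilon(x)=h(x/\epsilon)$.

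In \eqref{eq:T}, the local term of $D^2\Phi(g_0)(h_\epsilon,h_\epsilon)(\psi,\psi)$ is
\[
\epsilon^{n+2-2N}\big(D^2I(\delta)(h,h)+o(1)\big).
\]
The other term is $-2\int(\dot L\psi)\,G\dot L\psi$. By Lemma \ref{lem:first}(iii), the Euclidean variation in the direction $h$ annihilates $x_1$. So $\dot L\psi=O(\epsilon^{2-2N})$, and it is supported in a ball of radius $O(\epsilon)$. The embedding $L^{2n/(n+2N)}\subset H^{-N}$ then bounds this term by $O(\epsilon^{n+4-2N})$. Thus $D^2\Phi(g_0)(h_\epsilon,h_\epsilon)(\psi,\psi)>0$ for small $\epsilon$, which is a contradiction.
\qed

\section{Large nullspaces and negative eigenvalues}\label{sec:large}

We prove Theorem \ref{thm:sharp} by producing a transversal multiple kernel in a model problem and transplanting it to $M$. This strategy is due to Colin de Verdi\`ere \cite{CdV}. The first step shows that oscillations of the metric imitate lower order terms. For $N=1$ it is close in spirit to Lohkamp's lowering of scalar curvature by $C^0$-small perturbations \cite{Loh}.

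\begin{lemma}\label{lem:homog}
Let $g$ be Euclidean on $\Omega$. Take finitely many $\chi_\alpha\in C_c^\infty(\Omega)$, and nonzero elements $B_\alpha$ of $\cC$ that are multiples of rotations of $B$. There are metrics $g_\lambda$ such that
\[
\cE_{g_\lambda}\to\cE_g+\sum_\alpha\int\chi_\alpha^2B_\alpha(\sD\,\cdot\,,\sD\,\cdot\,)\,dx
\]
in the norm of bilinear forms on $H^N(M)$. If the $\chi_\alpha$ depend smoothly on parameters, so does $g_\lambda$, and the convergence is locally $C^1$ in the parameters.
\end{lemma}

\pf{Lemma \ref{lem:homog}}
Choose waves $(\xi_\alpha,\sigma_\alpha)$ that produce the $B_\alpha$, with distinct $|\xi_\alpha|$. They are obtained by rotating and rescaling the wave above. Put
\[
g_\lambda=g+\lambda^{-\kappa}\sqrt2\sum_\alpha\chi_\alpha\sigma_\alpha\cos(\lambda\xi_\alpha\cdot x).
\]
Expand \eqref{eq:normal} in powers of $g_\lambda-g$. The part of $C_j$ of degree $q$ is $O(\lambda^{2N-2j-q\kappa})$, and $2N-2j\le2\kappa$. So the cubic remainder tends to zero, as do the quadratic terms with $j>N-\kappa$. The quadratic part of $C_{N-\kappa}$ is bounded and converges weakly to $\sum\chi_\alpha^2B_\alpha$. Since $\sD:H^N\to L^2$ is compact, the corresponding forms converge in norm.

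It remains to treat the linear part. On the Fourier side it is a sum of terms
\[
\lambda^{-\kappa}\iint\hat\chi_\alpha(\theta)\,V(\eta,\eta')\,\hat u(\eta)\,\hat{\tilde u}(-\eta')\,d\eta\,d\theta,\qquad\eta'=\eta\pm\lambda\xi_\alpha+\theta.
\]
Here $V(\eta,\eta')$ is the polynomial of Section \ref{sec:gjms} for the tensor $\sigma_\alpha$ and the frequency $\eta'-\eta$. It is symmetric in $\eta,\eta'$, so we may assume $|\eta|\le|\eta'|$.

By Lemma \ref{lem:first}(iii), $|V(\eta,\eta'-\theta)|\le C|\eta|^2(|\eta'|+|\theta|)^{2N-2}$. The difference $V(\eta,\eta')-V(\eta,\eta'-\theta)$ is at most $C|\theta|(|\eta'|+|\theta|)^{2N-1}$. In the critical case $V(0,\cdot)=0$, and this bound improves to $C|\theta||\eta|(|\eta'|+|\theta|)^{2N-2}$. In both cases, writing $\langle\eta\rangle=1+|\eta|$,
\[
\frac{|V(\eta,\eta')|}{\langle\eta\rangle^N\langle\eta'\rangle^N}\le C\langle\theta\rangle^{2N}\Big(\frac{\langle\eta'\rangle}{\langle\eta\rangle}\Big)^{\kappa-1}\le C\langle\theta\rangle^{3N}\lambda^{\kappa-1}.
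\]
By the Cauchy--Schwarz inequality, the linear part has norm $O(\lambda^{-1})$. The same estimates apply after differentiation in the parameters.
\qed

\subsection{A model on Euclidean space}
Let $O(3)$ act on the first three coordinates of $\R^n$. Write $x=(s\theta,y)$ with $s\ge0$, $\theta\in S^2$ and $y\in\R^{n-3}$. Let $\cY_l$ be the space of spherical harmonics of degree $l$ on $S^2$.

If $2N<n$, put $B_*=-1$. If $2N=n$, choose an invertible $O(3)$-invariant tensor $B_*$ in the relative interior of $\cC$, with $B_*^{44}<0$. To find one, average a relative interior point close to $B$ over $O(3)$, and add a small multiple of $\operatorname{diag}(1,\dots,1,1-n)$.

Let $\ball$ be the open unit ball. Call a smooth field $\Theta$ on $\overline\ball$ \emph{admissible} if it is uniformly close to $B_*$ and, in the critical case, $\Theta-B_*$ is traceless. Every admissible field is invertible. It can also be written as $\sum c_\alpha B_\alpha$, where the $B_\alpha$ are fixed rotations of $B$ and the coefficients $c_\alpha>0$ depend smoothly on the value of $\Theta$.

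Fix a smooth radial function $\chi$ that is positive on $\ball$ and zero elsewhere, and put
\[
b_\Theta(u,\tilde u)=\int\chi^2\Theta(\sD u,\sD\tilde u)\,dx.
\]
This is a compact form on the homogeneous Sobolev space $\dot H^N(\R^n)$, which we take modulo constants in the critical case and equip with the inner product $\cE_\delta$. Transversality of a family of forms is defined as in Section \ref{sec:families}.

\begin{prop}\label{prop:model}
For every $l\ge1$ there are $\tau>0$ and a finite-dimensional family of admissible fields $\Theta_\zeta$ such that $\cE_\delta+\tau b_{\Theta_\zeta}$ has nullity $2l+1$ at $\zeta=0$ and is transversal there.
\end{prop}

\pf{Proposition \ref{prop:model}}
For invariant admissible $\Theta$, let $\mu(\Theta)$ be the largest eigenvalue of $-b_\Theta$, relative to $\cE_\delta$, on the isotypic component of $\cY_l$. It depends continuously on $\Theta$, and it is positive. In the critical case, positivity is seen by testing on functions that oscillate rapidly in $x_4$.

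Choose $\Theta$ so that the full eigenspace $E$ of $\mu(\Theta)$ has the least possible dimension, and put $\tau=1/\mu(\Theta)$. No invariant variation $\dot\Theta$ can split this eigenvalue. So $b_{\dot\Theta}|_E$ is a multiple of $\cE_\delta|_E$ for each such variation.

The space $E$ contains a submodule $f(s,y)\cY_l$. Let $\tilde f\cY_{\tilde l}$ be any irreducible submodule. Normalize $f$ and $\tilde f$ so that their products with harmonics of mean square one are unit vectors. We claim that the two submodules coincide.

Suppose $2N<n$. Comparing $b_{\dot\Theta}$ on the two submodules gives $f^2=\tilde f^2$ on $\ball$. The eigenvalue equations are
\[
f=\tau\,k_l(\chi^2|\Theta|f),\qquad\tilde f=\tau\,k_{\tilde l}(\chi^2|\Theta|\tilde f),
\]
where $k_l$ is the operator that the Riesz kernel $C|x-x'|^{2N-n}$ induces on the coefficient of $\cY_l$. The Riesz kernel is a positive superposition of Gaussians. On $\cY_l$, the kernel $e^{z\theta\cdot\theta'}$ acts by a positive multiple of the Bessel function $I_{l+1/2}(z)$, and this is positive and strictly decreasing in $l$. Hence the kernel of $k_l$ is positive and strictly decreasing in $l$. By the Perron--Frobenius principle we may assume that $f>0$ for $s>0$. Then $\tilde f=\pm f$ on $\ball$, and the two equations force $\tilde l=l$ and $\tilde f=\pm f$ everywhere.

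Suppose $2N=n$. For $u=fY$, the average of $du\otimes du$ over $O(3)$ is
\[
df\otimes df+\tfrac12l(l+1)f^2g_{S^2}.
\]
The corresponding tensor for $\tilde f$ differs from this one by a pure trace on $\ball$. There are $n-2\ge2$ variables $(s,y)$, and in that many variables a difference of two squares cannot be definite. So the pure trace is zero, and
\begin{equation}\label{eq:profiles}
df\otimes df=d\tilde f\otimes d\tilde f,\qquad l(l+1)f^2=\tilde l(\tilde l+1)\tilde f^2\qquad\text{on }\ball.
\end{equation}
The function $f$ vanishes at $s=0$ but not on all of $\ball$. So $f\,df\ne0$ on a connected open subset. There \eqref{eq:profiles} gives first that $\tilde f/f$ is constant, and then that $\tilde f=\pm f$ and $\tilde l=l$. If $\tilde f\mp f$ were not identically zero, its normalization would define another submodule, which would violate \eqref{eq:profiles} on that subset.

This proves the claim, so $E=f\cY_l$. Suppose that $A\in\Sym^2\cY_l$ annihilates $b_{\dot\Theta}|_E$ for all admissible variations, invariant or not. Put $Y_A=\sum A_{ij}Y_iY_j$. If $2N<n$, then $f^2Y_A=0$ on $\ball$. If $2N=n$, then $Y_A\,df\otimes df$ is a pure trace in the variables $(s,y)$, and hence is zero. In both cases $Y_A=0$.

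By Lemma \ref{lem:funk}, multiplication maps $\Sym^2\cY_l$ onto the homogeneous polynomials of degree $2l$ on $\R^3$. Both spaces have dimension $(2l+1)(l+1)$, so $A=0$. (This property of $S^2$ goes back to \cite{CdV}.) Therefore finitely many variations give a transversal family.
\qed

\pf{Theorem \ref{thm:sharp}}
The reduction of Section \ref{sec:families} applies to any family of symmetric Fredholm forms, and a zero at which it is a submersion persists under $C^1$-small changes. So a transversal point of a given nullity persists too. We use this twice.

Start with a metric on $M$ that is Euclidean on a ball $\Omega$. By Theorem \ref{thm:main}, a perturbation away from $\Omega$ gives such a metric $g$ with $\cN_g=0$. Let $G$ be the inverse of $\cE_g$. Choose $l$ with $2l+1\ge k$, and take $\tau$ and $\Theta_\zeta$ from Proposition \ref{prop:model}. For small $\epsilon$, consider on $M$ the forms
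\begin{equation}\label{eq:transplant}
\cE_g+\tau\epsilon^{-2\kappa}\int(\chi^2\Theta_\zeta)(x/\epsilon)\,(\sD\,\cdot\,,\sD\,\cdot\,)\,dx.
\end{equation}
After rescaling, the map $u\mapsto\tau\Theta_\zeta\chi\sD u$ identifies their null spaces with those of the self-adjoint Fredholm operators
\[
(\tau\Theta_\zeta)^{-1}+\chi\,\Gamma_\epsilon\,\chi\quad\text{on }L^2(\ball).
\]
Here $\Gamma_\epsilon$ has the kernel $\epsilon^{n-2\kappa}(\sD G\sD^*)(\epsilon x,\epsilon y)$. On the null spaces, the $\zeta$-derivatives of the two families agree up to a nonzero constant factor. So the identification preserves transversality.

The model forms correspond in the same way to the operator $\Gamma_0=\sD(-\Delta)^{-N}\sD^*$ on $\R^n$, whose kernel is homogeneous of degree $2\kappa-n<0$. On $\Omega$, the operators $\sD G\sD^*$ and $\Gamma_0$ differ by a smooth kernel. Hence $\|\Gamma_\epsilon-\Gamma_0\|=O(\epsilon^{n-2\kappa})$. For small $\epsilon$, the family \eqref{eq:transplant} therefore has a transversal point of nullity $2l+1$.

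Fix such an $\epsilon$. By Lemma \ref{lem:homog}, the family \eqref{eq:transplant} is a $C^1$ limit of families $\cE_{g_{\lambda,\zeta}}$. So there is a family of metrics on $M$ with a transversal point of nullity $2l+1$. Its reduction is a submersion, and it thus has nearby transversal points of nullity $k$. At one of these, restrict to $k(k+1)/2$ parameters on which the reduction is a local diffeomorphism. The resulting family has the required property.

Finally, each of $k$ disjoint balls in $\ball$ supports a smooth function $u$ with $b_{B_*}(u,u)<0$. For $\Theta=B_*$ and large $\tau$, the form \eqref{eq:transplant} is negative on the span of the rescaled functions. By Lemma \ref{lem:homog}, so is $\cE_{g_\lambda}$ for large $\lambda$. Hence $P_{g_\lambda}$ has at least $k$ negative eigenvalues.
\qed

\end{document}
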